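# An ω-REA set forming a minimal pair with 0′, by finite extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerdes proved, answering a question of Shore, that some noncomputable ω-REA set forms a minimal pair with 0′. His proof is a 0″ priority argument on a tree. We give a short proof with no priority argument. We build a set by finite extensions, with one kind of step, and then write down an ω-REA set of the same Turing degree.

## 1. Introduction

For $C\subseteq\omega$, let $C^{[n]}=\{x:\langle n,x\rangle\in C\}$ and $C^{[<n]}=\{\langle k,x\rangle\in C:k<n\}$. The set $C$ is **ω-REA** if there is a computable function $f$ such that
$$C^{[n]}=W_{f(n)}^{C^{[<n]}}\quad\text{for all }n.$$
That is, each column is c.e. in the earlier columns, uniformly in $n$. The notion is due to Jockusch and Shore [4], and this is the form of the definition used in [3].

**Theorem (Gerdes [3]).** *There is a noncomputable ω-REA set $C\le_T 0''$ such that every set computable from both $C$ and $0'$ is computable.*

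**Previous work.** No $n$-REA set with $n$ finite has this property, and $0'$ cannot be replaced by $0''$; see [3]. Gerdes's proof appeared on arXiv in 2010 and was published in 2020. It is the only proof I know of, and I compare with the arXiv text.

That proof enumerates axioms for $C$ along an infinitely branching tree of strategies with two kinds of modules. It needs a mechanism for rolling back lower-priority axioms, a mechanism for cancelling a rollback, flags that separate finite from infinite outcomes, and a verification along the true path.

**What is new.** The proof below needs none of this machinery, because it treats the two demands on $C$ separately.

- Section 2 builds a set $G$ forming a minimal pair with $0'$ by the usual splitting argument. The one addition is that after each diagonalization we write down the settling time of the approximation we diagonalized against.
- Section 3 defines an ω-REA set $C\equiv_T G$ explicitly from $G$. Three equivalences show that its columns are c.e. in their predecessors.

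No decision is ever revised, and noncomputability needs no requirements of its own. Section 4, which is not needed for the theorem, shows that the same $G$ is 1-generic and joins $0'$ to $0''$.

**Borrowed ideas.** The splitting argument goes back to Kleene and Post [5]. The minimal-pair requirements are those of [3]. Recovering a finite-extension construction from the set it builds is familiar from Friedberg's jump inversion [2]. The columns $X_n$ below adapt Lachlan's well-known proof that a difference of c.e. sets is c.e. in a c.e. set that it computes. The only outside result used, beyond basic facts about indices, is Shoenfield's limit lemma [6].

**Conventions.** Strings are binary and are identified with their codes. We write $\sigma\preceq\tau$ if $\tau$ extends $\sigma$, allowing equality, and $\sigma\prec G$ if $\sigma$ is an initial segment of $G$.

Let $(\Phi_e)$ list the $\{0,1\}$-valued Turing functionals. The statement $\Phi_e^\tau(x)=j$ means that $x<|\tau|$ and that the computation outputs $j$ within $|\tau|$ steps, querying only numbers below $|\tau|$. This is decidable and is preserved when $\tau$ is extended.

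Let $(v_i)$ be a standard effective list of the primitive recursive functions $\omega^2\to\{0,1\}$. By the limit lemma, for every $A\le_T0'$ there is an $i$ with $A(x)=\lim_s v_i(x,s)$ for all $x$.

## 2. A set forming a minimal pair with 0′

Fix $n=\langle e,i\rangle$ and a string $\sigma$. An *$e$-splitting over $\sigma$* is a triple $(\tau_0,\tau_1,x)$, where $\tau_0,\tau_1$ are extensions of $\sigma$ of equal length with
$$\Phi_e^{\tau_0}(x)=0,\qquad \Phi_e^{\tau_1}(x)=1.$$
Suppose there is one. Take one of least length, breaking ties lexicographically, and for each $m\in\omega$ put
$$F_n(\sigma,m)=\tau_{1-v_i(x,m)}\,0^m\,1 .$$
Let $\mu_n(\sigma)$ be the least $m\ge1$ such that $v_i(x,s)=v_i(x,m)$ for all $s\ge m$. If there is no such $m$, let $\mu_n(\sigma)=0$.

If there is no $e$-splitting over $\sigma$, then $\mu_n(\sigma)$ and all the $F_n(\sigma,m)$ are undefined.

**The construction.** Let $\sigma_0$ be the empty string, and let
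$$\sigma_{n+1}=\begin{cases}F_n(\sigma_n,\mu_n(\sigma_n))&\text{if this is defined,}\\ \sigma_n&\text{otherwise.}\end{cases}$$
Put $G=\bigcup_n\sigma_n$.

If $\Phi_e$ is the identity functional, there is an $e$-splitting over every string. So infinitely many steps are proper extensions, and $G\in2^\omega$. Existence of a splitting is a $\Sigma^0_1$ question and existence of a limit is a $\Sigma^0_2$ question. When the limit exists, $0'$ finds $\mu_n(\sigma_n)$. Hence $G\le_T0''$.

**Lemma 1.** *$G\not\le_T0'$, and every set computable from both $G$ and $0'$ is computable.*

*Proof.* Suppose $A=\Phi_e^G$ and $A(x)=\lim_s v_i(x,s)$ for all $x$. Let $n=\langle e,i\rangle$.

There is no $e$-splitting over $\sigma_n$. Otherwise, let $(\tau_0,\tau_1,x)$ be the chosen one. Then $v_i(x,\mu_n(\sigma_n))=A(x)$, so $G$ extends $\tau_{1-A(x)}$. This gives $\Phi_e^G(x)=1-A(x)$, a contradiction.

In particular $\Phi_e$ cannot be the identity functional, which shows that $G\not\le_T0'$.

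To compute $A(x)$, search for $\tau\succeq\sigma_n$ such that $\Phi_e^\tau(x)$ converges, and output its value. The search ends, since any long enough initial segment of $G$ will do. If the value were wrong, an extension of $\tau$ and an initial segment of $G$ would form an $e$-splitting over $\sigma_n$. ∎

## 3. An ω-REA set of the same degree

We use three properties of $F$ and $\mu$.

**(a)** *For fixed $n$ and $\sigma$, the strings $F_n(\sigma,m)$ are either all undefined or are pairwise incompatible proper extensions of $\sigma$.*

This holds because $|\tau_0|=|\tau_1|$ and the strings $0^m1$ are pairwise incompatible.

**(b)** *Given $n,\sigma,\rho$, we can decide whether $F_n(\sigma,m)\preceq\rho$ for some $m$, and if so find $m$ and $F_n(\sigma,m)$.*

Only splittings of length less than $|\rho|$ and numbers $m<|\rho|$ need to be examined.

**(c)** *The relation "$\mu_n(\sigma)$ is defined, $m\ge1$ and $m\ne\mu_n(\sigma)$" is c.e.*

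First search for the splitting. Then, for $m\ge1$, we have $m\neq\mu_n(\sigma)$ exactly when either $v_i(x,s)\ne v_i(x,m)$ for some $s>m$, or $m>1$ and $v_i(x,m-1)=v_i(x,m)$.

**Lemma 2.** *There is an ω-REA set $C\equiv_T G$.*

*Proof.* **Reading the construction off a string.** For any string $\rho$, let $p_0(\rho)$ be the empty string, and let
$$p_{n+1}(\rho)=\begin{cases}F_n(p_n(\rho),m)&\text{if this is an initial segment of }\rho\text{ for some }m,\\ p_n(\rho)&\text{otherwise.}\end{cases}$$
By (a) and (b), this is a total computable function of $n$ and $\rho$. Moreover,
$$\sigma_n\preceq\rho\ \Longrightarrow\ p_n(\rho)=\sigma_n. \tag{1}$$
This follows by induction on $n$. If $\sigma_{n+1}\preceq\rho$, then $p_n(\rho)=\sigma_n$ by the inductive hypothesis. Either all the $F_n(\sigma_n,m)$ are undefined, or $\sigma_{n+1}$ is the unique one that $\rho$ extends. In both cases $p_{n+1}(\rho)=\sigma_{n+1}$.

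Let $S_n$ be the set of strings $\rho$ such that $\rho=F_n(p_n(\rho),m)$ for some $m$. This $m$ is unique, and we call it the *label* of $\rho$ in $S_n$. Put
$$P_n=\{\rho\in S_n:\text{the label of }\rho\text{ is positive}\},$$
$$R_n=\{\rho\in P_n:\text{the label of }\rho\text{ is not }\mu_n(p_n(\rho))\}.$$
By (b), the sets $S_n$ and $P_n$ are uniformly computable. By (c), the sets $R_n$ are uniformly c.e. Let $R_{n,t}$ be the part of $R_n$ enumerated in $t$ steps.

From (1) and (a) we get two facts.

**(i)** If $\sigma_{n+1}\ne\sigma_n$, then $\sigma_{n+1}\in S_n$, with label $\mu_n(\sigma_n)$.

**(ii)** If $\rho\in S_n$ extends $\sigma_n$ and has label $m$, then $\rho=F_n(\sigma_n,m)$. So $\rho$ equals $\sigma_{n+1}$ if $m=\mu_n(\sigma_n)$, and is incompatible with $\sigma_{n+1}$ otherwise. In particular, if $\rho\in P_n$ extends $\sigma_n$, then $\rho\prec G$ if and only if $\rho\notin R_n$.

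**The set $C$.** Let the columns $C^{[3n]}$, $C^{[3n+1]}$, $C^{[3n+2]}$ be, respectively,
$$\begin{aligned}
X_n&=\{\langle\rho,t\rangle:\rho\in R_{n,t}\text{ and }\rho\prec G\},\\
Y_n&=\{\rho\in P_n:\rho\not\prec G\},\\
Z_n&=\{\rho\in S_n:\rho\not\prec G\}.
\end{aligned}$$
These sets are uniformly computable from $G$, so $C\le_TG$.

Now let
$$E_n=\{\sigma_0\}\cup\bigcup_{k<n}(S_k\setminus Z_k).$$
This set is computable from $C^{[<3n]}$, uniformly in $n$. It consists of initial segments of $G$, and it contains $\sigma_n$ by (i) and induction. Thus $C$ can enumerate arbitrarily long initial segments of $G$, and $G\le_TC$.

**$C$ is ω-REA.** Fix $n$. Call a string $\rho$ *confirmed* if some member of $E_n$ extends it, and *excluded* if some member of $E_n$ is incompatible with it. Both properties are c.e. in $C^{[<3n]}$, uniformly in $n$. Confirmed strings are initial segments of $G$, and excluded strings are not. Since $\sigma_n\in E_n$,
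$$\text{a string that is neither confirmed nor excluded extends }\sigma_n. \tag{2}$$

We prove three equivalences. In each, the direction from right to left is immediate from the definitions.

1. *$\langle\rho,t\rangle\in X_n$ if and only if $\rho\in R_{n,t}$ and $\rho$ is confirmed.*

   Let $\langle\rho,t\rangle\in X_n$. Since $\rho\prec G$, it is not excluded. Since also $\rho\in R_n$, it does not extend $\sigma_n$, by (ii). So it is confirmed, by (2).

2. *For $\rho\in P_n$: $\rho\in Y_n$ if and only if $\rho$ is excluded, or there is a $t$ with $\rho\in R_{n,t}$ and $\langle\rho,t\rangle\notin X_n$.*

   Suppose $\rho\in Y_n$ is not excluded. Since $\rho\not\prec G$, it is not confirmed, so it extends $\sigma_n$ by (2). By (ii), $\rho\in R_{n,t}$ for some $t$. Also $\langle\rho,t\rangle\notin X_n$, because $\rho\not\prec G$.

3. *For $\rho\in S_n$: $\rho\in Z_n$ if and only if $\rho$ is excluded, or $\rho\in Y_n$, or $\rho$ is incompatible with some member of $P_n\setminus Y_n$.*

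   Suppose $\rho\in Z_n$ is neither excluded nor in $Y_n$. Then its label is $0$, and as before it extends $\sigma_n$. Since $\rho\not\prec G$, (ii) shows that $\mu_n(\sigma_n)>0$ and that $\rho$ is incompatible with $\sigma_{n+1}$. By (i), $\sigma_{n+1}\in P_n\setminus Y_n$.

The right-hand sides are $\Sigma^0_1$ relative to $C^{[<3n]}$, $C^{[<3n+1]}$ and $C^{[<3n+2]}$ respectively, uniformly in $n$. By the s-m-n theorem, $C$ is ω-REA. ∎

**Proof of the Theorem.** Take $C$ from Lemma 2. It is ω-REA, and $C\equiv_TG\le_T0''$. By Lemma 1, $C$ is noncomputable and every set computable from both $C$ and $0'$ is computable. ∎

## 4. A by-product

Recall that $G$ is *1-generic* if, for every c.e. set $W$ of strings, some initial segment of $G$ either lies in $W$ or has no extension in $W$. Anderson [1, Proposition 5.3] gave a 1-generic set that is ω-c.e., and hence has ω-REA degree and lies below $0'$. Our construction, unchanged, gives a 1-generic ω-REA degree that is a complement of $\mathbf 0'$ in the degrees below $\mathbf 0''$.

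**Proposition.** *$G$ is 1-generic, and $G\oplus0'\equiv_T0''$.*

*Proof.* Let $W$ be a c.e. set of strings. Choose $e$ so that, on every input, $\Phi_e^A$ searches for the least $t$ such that some initial segment of $A{\restriction}t$ enters $W$ within $t$ steps, and then outputs $A(t)$. Let $n=\langle e,0\rangle$, and suppose no initial segment of $G$ lies in $W$. Then $\Phi_e^G$ converges nowhere, so by construction there is no $e$-splitting over $\sigma_n$.

If some $\tau\in W$ extended $\sigma_n$, then for any $A\succ\tau$ the search would stop at some $t>|\sigma_n|$. Changing $A(t)$ would change the output, giving an $e$-splitting over $\sigma_n$. So $\sigma_n$ has no extension in $W$, and $G$ is 1-generic.

Next, $G\oplus0'$ computes the sequence $(\sigma_n)$, together with $\mu_n(\sigma_n)$ whenever it is defined. Indeed, $0'$ decides whether the splitting exists, and if it does, (a) and (b) let us read $\mu_n(\sigma_n)$ and $\sigma_{n+1}$ off $G$.

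Given $k$, effectively find $i$ such that $v_i(x,s)$ is the parity of the number of stages below $s$ at which $W_k$ gains an element. Let $n=\langle e,i\rangle$, where $\Phi_e$ is now the identity functional. Then $\mu_n(\sigma_n)$ is defined, and it equals $0$ exactly when $W_k$ is infinite. Since $\{k:W_k\text{ is infinite}\}$ is $\Pi^0_2$-complete, $0''\le_TG\oplus0'$. The converse holds because $G\le_T0''$. ∎

## References

1. B. A. Anderson, *Reals n-generic relative to some perfect tree*, arXiv:math/0610306.
2. R. M. Friedberg, *A criterion for completeness of degrees of unsolvability*, J. Symbolic Logic 22 (1957), 159–160.
3. P. M. Gerdes, *An ω-REA set forming a minimal pair with 0′*, Computability 9 (2020), no. 1, doi:10.3233/COM-180191; arXiv:1012.0950.
4. C. G. Jockusch, Jr. and R. A. Shore, *Pseudo-jump operators. II: Transfinite iterations, hierarchies and minimal covers*, J. Symbolic Logic 49 (1984), 1205–1236.
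5. S. C. Kleene and E. L. Post, *The upper semi-lattice of degrees of recursive unsolvability*, Ann. of Math. 59 (1954), 379–407.
6. J. R. Shoenfield, *On degrees of unsolvability*, Ann. of Math. 69 (1959), 644–653.
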